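\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Graviton scattering from self-gravitating matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} The scattering of long-wavelength gravitons from a bound system is computed, taking its internal forces and internal motion into account. The part of the amplitude which is linear in the multipole moments is obtained in closed form, for time-dependent mass and current moments of every order and for unequal initial and final frequencies. For self-gravitating masses with velocities of order $v$, this gives the complete amplitude through relative order $v^3$, at any non-resonant ratio of the graviton frequency to the internal frequencies. The spin amplitudes of dust and of a Kerr black hole, whose polarizations differ by a factor of two, are shown to be the high- and low-frequency limits of one expression. For a circular binary, the total cross-sections of the frequency-shifted lines are finite and are given explicitly.

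\section{Introduction}

Light is scattered by bound charges as if they were free only when its frequency is well above the frequencies of their motion. At lower frequencies the binding forces change the amplitude, and the internal motion produces Raman lines. The same must happen when gravitons are scattered by a bound system of masses, with one difference. The graviton also interacts with the gravitational field of the system, and this field carries the binding energy and oscillates with the internal motion.

The leading amplitude depends only on the total mass \cite{P}. Guadagnini \cite{G} computed the first corrections for a composite system by adding the Compton amplitudes of free particles. He obtained a term linear in the angular momentum and terms quadratic in the velocities. In a self-gravitating system, however, the virial theorem makes the latter comparable with the omitted binding effects. Moreover, the polarization produced by the angular momentum term \cite{G,BG} is twice the one found by Dolan for a Kerr black hole \cite{D}. In \cite{BGKV} this difference was traced to the diagrams which accompany the graviton exchange.

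Much more is now known for a single stationary body. The amplitude has been computed for spin-induced multipoles \cite{BGKV,SV,H}, for tidal couplings \cite{ILPZ}, and, for a structureless mass, at second \cite{BCES}, fifth \cite{BMS} and arbitrary order \cite{CIW} in $G$. In these processes the graviton keeps its frequency. For binaries, the perturbation of the orbit by a wave has long been studied \cite{M,T,MS}, and Annulli, Bernard, Blas and Cardoso \cite{ABBC} computed the radiation of the perturbed orbit for two directions of incidence. Two-graviton couplings of a time-dependent source also appear in work on radiation reaction \cite{PRY} and on squeezed states \cite{KST}. The radiation of the perturbed orbit and the scattering from the oscillating field are of the same order. To our knowledge, no on-shell amplitude containing both has been given.

The first purpose of this article is to derive that amplitude. The term linear in the multipoles of the target will be found for all multipole orders, for elastic and inelastic scattering. For a self-gravitating system the result is complete through third order in the velocities. The second purpose is to determine when the formulas for dust apply. We shall find that the angular momentum term of \cite{G} is correct above the internal frequencies and that the Kerr term is correct below them, while the velocity-squared terms of \cite{G} must be replaced.

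The amplitude is derived in Section~2, and its two limits are studied in Section~3. Section~4 contains the cross-sections for a circular binary.

\section{Amplitude for the scattering from a bound system}

Consider point masses $m_a$ in bounded motion, with size $D$, velocities of order $v$, total mass-energy $M\sim v^2D/G$ and angular momentum $\vec J$. The centre of mass is at rest at the origin. The internal frequencies are of order $\Omega=v/D$. A graviton of frequency $\omega$ is scattered through the angle $\theta$ and leaves with frequency $\omega'>0$. We expand in $v$ at fixed $\theta$, $\omega/\Omega$ and $\omega'/\Omega$, so that
\begin{equation}
\omega D=O(v),\qquad GM\omega=O(v^3).
\label{count}
\end{equation}
Two assumptions are made. The unperturbed motion is quasi-periodic, radiation damping being neglected. The frequency $\omega$ is not resonant, so that the linearized equations of motion have a quasi-periodic forced solution.

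The speed of light is 1 and the signature is $(-+++)$. Scalar products involve no complex conjugation, and $X\!:\!Y=X_{ij}Y_{ij}$.

\subsection{Matter coupling}

In a vacuum field of long wavelength, the system is described by the standard worldline action \cite{TH,GR,R}; for a binary with dynamical orbital variables see also \cite{KSTr}. It reads
\begin{equation}
S=\int d\tau\Big\{L_0-\sum_{\ell\ge2}\frac1{\ell!}\Big[I_LE_L+\frac{2\ell}{\ell+1}J_LB_L\Big]+\dots\Big\}.
\label{action}
\end{equation}
Here $L_0$ is the lagrangian of the isolated system, written in a non-rotating frame carried along the worldline, and $L$ stands for $\ell$ frame indices. The tidal tensors are $E_{ij}=R_{i0j0}$ and $B_{ij}=\frac12\varepsilon_{ikl}R_{klj0}$. The tensors $E_L$ and $B_L$ are the symmetric trace-free (STF) parts of the corresponding components of the $(\ell-2)$-th covariant derivative of the curvature. Up to relative corrections $O(v^2)$, the internal motion is newtonian and
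\begin{equation}
I_L=\Big[\sum_am_ax_a^L\Big]^{\rm STF},\qquad
J_L=\Big[\sum_am_ax_a^{L-1}(\vec x_a\times\vec v_a)^{i_\ell}\Big]^{\rm STF}.
\end{equation}
The dots in (\ref{action}) contain the terms quadratic in the curvature, which begin with coefficients of order $MD^4$. They also contain the coupling of the mass dipole to the acceleration of the worldline. For $\eta=\pm1$ we put
\begin{equation}
Q^\eta_L=E_L+i\eta B_L,\qquad Z^\eta_L=I_L-i\eta\frac{2\ell}{\ell+1}J_L ,
\end{equation}
so that the multipole coupling is $-\frac12\sum_{\eta,\ell}Z_L^\eta Q^\eta_L/\ell!$.

Let $s=\sin\theta/2$ and $c=\cos\theta/2$. The initial and final directions are $\hat n=(-s,0,c)$ and $\hat n'=(s,0,c)$, and the helicities are $2\lambda$ and $2\lambda'$. The two gravitons are represented by the waves $h_{ij}=e_{ai}e_{aj}e^{ik_a\cdot x}$, $a=1,2$, where $k_a=(\omega_a,\vec k_a)$ and
\begin{equation}
\begin{aligned}
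k_1&=\omega(1,\hat n), & \lambda_1&=\lambda, & \vec e_1&=(c,\,i\lambda_1,\,s)/\sqrt2,\\
k_2&=-\omega'(1,\hat n'), & \lambda_2&=-\lambda', & \vec e_2&=(c,\,i\lambda_2,\,-s)/\sqrt2 .
\end{aligned}
\end{equation}
Then $\vec k_a\times\vec e_a=-i\lambda_a\omega_a\vec e_a$. We define $q=k_1+k_2$ and
\begin{equation}
\begin{gathered}
\kappa=k_1\cdot k_2=2\omega\omega's^2,\qquad \gamma=\vec e_1\cdot\vec e_2=
\begin{cases}c^2&\lambda'=\lambda\\-s^2&\lambda'=-\lambda,\end{cases}\\
\alpha_1=\vec e_2\cdot\vec k_1=-\sqrt2\,\omega sc,\qquad \alpha_2=\vec e_1\cdot\vec k_2=-\sqrt2\,\omega' sc .
\end{gathered}
\label{inv}
\end{equation}
These quantities satisfy
\begin{equation}
\alpha_1\alpha_2=\kappa\gamma+(1+\lambda_1\lambda_2)\,\omega_1\omega_2\gamma .
\label{id}
\end{equation}

For $\theta\ne0$ the two waves generate a perturbative solution of the vacuum Einstein equations. Its bilinear part, proportional to $e^{iq\cdot x}$, represents the 3-graviton vertex with one propagator attached. By the correspondence between tree diagrams and classical solutions \cite{BB}, the Born amplitude is the bilinear part $\int dt\,L_{12}$ of (\ref{action}) on this solution, with the internal variables obeying their equations of motion. It is gauge-invariant because (\ref{action}) is generally covariant.

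The normalization follows from the coupling $\frac12\int T^{ij}h_{ij}$ and the radiation formula $h^{TT}_{ij}=4GT^{TT}_{ij}/r$. The outgoing wave is $A\,e^*_{2i}e^*_{2j}e^{i\omega'(r-t)}/r$, with
\begin{equation}
A=8G\langle L_{12}\rangle,\qquad \frac{d\sigma}{do}=\frac{\omega'}{\omega}|A|^2 .
\label{norm}
\end{equation}
The brackets denote the time average, $do$ is the solid angle, and $\sigma$ counts gravitons.

At first order in the waves, the line $\vec x=0$ is a geodesic with $\tau=t$, and the frame $dx^i+\frac12h_{ij}dx^j$ is parallel along it. The acceleration of this line is therefore bilinear and multiplies the unperturbed dipole, which vanishes. Bilinear changes of the internal variables drop out because the unperturbed action is stationary. Three contributions remain:
\begin{itemize}
\item[(a)] the bilinear corrections to the proper time and to the rotation of the frame, which multiply the constants $M$ and $\vec J$;
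\item[(b)] the \emph{direct} term, in which the unperturbed multipoles multiply the bilinear curvature;
\item[(c)] the \emph{response} term, in which the multipoles induced by wave 1 multiply the curvature of wave 2. The recoil and the curvature-squared couplings are counted here.
\end{itemize}

\subsection{Curvature of two gravitons}

Let $\Delta_a=1$ if $\lambda_a=\eta$, and $\Delta_a=0$ otherwise. Wave $a$ has Riemann tensor $\frac12F_{\mu\nu}F_{\rho\sigma}e^{ik_a\cdot x}$, where $F_{\mu\nu}=k_{a\mu}e_{a\nu}-e_{a\mu}k_{a\nu}$ and $e_a^0=0$. Hence the frame components of the curvature are
\begin{equation}
Q^\eta_{ij}=\sum_a\Delta_a\omega_a^2\,e_{ai}e_{aj}\,e^{ik_a\cdot x}+Q^\eta_{12,ij}\,e^{iq\cdot x}.
\end{equation}
The tensor $Q^\eta_{12}$ is unaffected by bilinear changes of coordinates or frame, since the background is flat.

The spin connection of wave $a$ is $-\frac i2e_{a\mu}F_{\rho\sigma}e^{ik_a\cdot x}$. The bivector $F$ has chirality $\lambda_a$ and commutes with bivectors of the opposite chirality. On the complex 3-vector $X_j=X_{j0}+\frac{i\eta}2\varepsilon_{jkl}X_{kl}$ of a bivector, the covariant derivative is therefore
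\begin{equation}
D_\mu\vec X=\partial_\mu\vec X+\eta\sum_a\Delta_a\omega_a\,e_{a\mu}\,e^{ik_a\cdot x}\,\vec e_a\times\vec X .
\label{conn}
\end{equation}
Both indices of $Q^\eta_{ij}$ are of this type. In vacuum the Bianchi identities imply Penrose's wave equation \cite{Pen}, which in the present normalization reads
\begin{equation}
D^\mu D_\mu Q^\eta_{ij}=6\,\big[Q^\eta_{ik}Q^\eta_{kj}\big]^{\rm STF}.
\label{wave}
\end{equation}

An STF tensor is determined by its contractions with the complex 3-vectors $\vec\xi$ that obey $\vec\xi\cdot\vec\xi=0$. Put
\begin{equation}
u_a=\vec e_a\cdot\vec\xi,\qquad p_a=\vec k_a\cdot\vec\xi,\qquad w=(\vec e_1\times\vec e_2)\cdot\vec\xi .
\end{equation}
The Gram determinant of $\vec e_1,\vec e_2,\vec\xi$ gives $w^2=2\gamma u_1u_2$. The first-order metric is transverse and traceless, and the connection (\ref{conn}) has no divergence. The bilinear part of (\ref{wave}) is thus
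\begin{equation}
\begin{aligned}
2\kappa\,Q^\eta_{12}\!:\!\xi\xi={}&\Delta_1\alpha_1^2\omega_1^2u_1^2+\Delta_2\alpha_2^2\omega_2^2u_2^2\\
&-4i\eta\Delta_1\Delta_2\,\omega_1\omega_2\,w\,(\alpha_1\omega_1u_1-\alpha_2\omega_2u_2)\\
&-12\Delta_1\Delta_2\,\omega_1^2\omega_2^2\,\gamma\,u_1u_2 .
\end{aligned}
\end{equation}
The three lines come from $-h^{\mu\nu}\partial_\mu\partial_\nu$, from the connection, and from the right side of (\ref{wave}). Completing the square with the help of (\ref{id}) and $w^2=2\gamma u_1u_2$, one finds
\begin{equation}
\begin{gathered}
Q^\eta_{12,ij}=\frac{V_iV_j}{2\kappa}+\Delta_1\Delta_2\,\omega_1\omega_2\,\gamma\,e_{1(i}e_{2j)},\\
\vec V=\Delta_1\alpha_1\omega_1\vec e_1-\Delta_2\alpha_2\omega_2\vec e_2-2i\eta\Delta_1\Delta_2\,\omega_1\omega_2\,\vec e_1\times\vec e_2 .
\end{gathered}
\label{Q12}
\end{equation}
No trace has to be subtracted, because $\vec V\cdot\vec V=-2\Delta_1\Delta_2\kappa\omega_1\omega_2\gamma^2$. As a check, (\ref{Q12}) satisfies the bilinear part of the constraint $D_jQ^\eta_{ij}=0$, namely
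\[
Q^\eta_{12}\,\vec q=\tfrac12\gamma\sum_a\Delta_a\alpha_a\omega_a^2\vec e_a-i\eta\Delta_1\Delta_2\,\gamma\,\omega_1\omega_2(\omega_1-\omega_2)\,\vec e_1\times\vec e_2 .
\]

\subsection{Multipoles of arbitrary order}

All the tensors $Q^\eta_L$ can be computed together, by using Penrose's observation \cite{Pen} that the symmetrized derivatives of the curvature are its Taylor coefficients along null geodesics. Take the complex geodesic which leaves the worldline with frame tangent $(0,\vec\xi)$, and call its affine parameter $-iz$. Let $\vec X$ be parallel along it, with $\vec X=\vec\xi$ at $z=0$. Then
\begin{equation}
Q^\eta_L\,\xi^L=\Big(i\frac{d}{dz}\Big)^{\ell-2}\big[Q^\eta_{ij}X_iX_j\big]_{z=0}.
\label{gen}
\end{equation}
Only power series in $z$ are involved. We need the first-order changes of the geodesic and of $\vec X$, and we omit the factors $e^{-i\omega_at}$. Define
\begin{equation}
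g_1(p)=\frac{e^{zp}-1}{p},\qquad g_2(p)=\frac{e^{zp}-1-zp}{p^2}.
\end{equation}

In wave 2 the initial coordinate velocity is $\vec\xi-\frac12u_2\vec e_2$, and the geodesic equation is
\begin{equation}
\frac{d^2\delta x^\mu}{dz^2}=i\Big(p_2u_2\,e_2^\mu-\tfrac12u_2^2\,k_2^\mu\Big)e^{zp_2}.
\end{equation}
The phase of wave 1 along the geodesic consequently changes by
\begin{equation}
ik_1\cdot\delta x=u_2\Big[\Big(\tfrac12\kappa u_2-\alpha_1p_2\Big)g_2(p_2)-\tfrac12z\alpha_1\Big].
\end{equation}
Parallel transport with (\ref{conn}) gives $\delta\vec X=i\eta\Delta_2\omega_2u_2\,g_1(p_2)\,\vec e_2\times\vec\xi$. The bilinear part of $Q^\eta_{ij}X_iX_j$ is therefore
\begin{equation}
\begin{aligned}
\mathcal G^\eta(z)={}&e^{z(p_1+p_2)}\,Q^\eta_{12}\!:\!\xi\xi\\
&+\Big\{\Delta_1\omega_1^2u_1u_2\,e^{zp_1}\Big[u_1\Big(\tfrac12\kappa u_2-\alpha_1p_2\Big)g_2(p_2)-\tfrac12z\alpha_1u_1\\
&\hspace{3.6cm}+2i\eta\Delta_2\omega_2w\,g_1(p_2)\Big]+(1\leftrightarrow2)\Big\},
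\end{aligned}
\label{Gz}
\end{equation}
where $w$ changes sign under $1\leftrightarrow2$. The bilinear tidal tensors are given by $Q^\eta_{12,L}\xi^L=(i\partial_z)^{\ell-2}\mathcal G^\eta(0)$, which is a homogeneous polynomial of degree $\ell$ in $\vec\xi$.

Write $Z^\eta_L(t)=\sum_\nu Z^\eta_L(\nu)e^{-i\nu t}$. By (\ref{norm}), the direct term is
\begin{equation}
A_{\rm dir}=-4G\sum_{\eta=\pm}\sum_{\ell\ge2}\frac1{\ell!}\,Z^\eta_L(\omega'-\omega)\,Q^\eta_{12,L}.
\label{dir}
\end{equation}
Equations (\ref{Q12}), (\ref{Gz}) and (\ref{dir}) use neither the newtonian form of the multipoles nor any symmetry of the target. They hold for every system described by (\ref{action}).

For $\ell=2$, substitution of (\ref{inv}) gives
\begin{align}
A^{(2)}_{\rm dir}&=-Gc^2\Big[\frac{\omega^3}{\omega'}Z^{\lambda}_{ij}e_{1i}e_{1j}+\frac{\omega'^3}{\omega}Z^{-\lambda}_{ij}e_{2i}e_{2j}\Big], &&\lambda'=\lambda,
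\label{pres}\\
A^{(2)}_{\rm dir}&=-GZ^\lambda_{ij}\Big[\frac{U_iU_j}{2\omega\omega'}+2\omega\omega's^2e_{1i}e_{2j}\Big], &&\lambda'=-\lambda .
\label{flip}
\end{align}
In the second case $\vec V=s\vec U$, with
\[
\vec U=\big(2\omega\omega'-c^2(\omega^2+\omega'^2),\ -i\lambda c(\omega-\omega')^2,\ -sc(\omega^2-\omega'^2)\big).
\]
For $\ell=3$,
\begin{equation}
\begin{aligned}
Q^\eta_{12,ijk}\xi^i\xi^j\xi^k={}&i(p_1+p_2)\,Q^\eta_{12}\!:\!\xi\xi-\tfrac i2u_1u_2\sum_a\Delta_a\alpha_a\omega_a^2u_a\\
&-2\eta\Delta_1\Delta_2\,\omega_1\omega_2(\omega_1-\omega_2)\,u_1u_2w .
\end{aligned}
\label{oct}
\end{equation}

Two properties hold for every $\ell$. First, $\vec V=O(s)$ and $\kappa=2\omega\omega's^2$, so that $A_{\rm dir}$ is bounded as $\theta\to0$. Second, as $\omega\to0$ at fixed $\omega'$, the singular part of (\ref{Gz}) is $(\alpha_2^2/2\kappa)\,\Delta_2\omega_2^2u_2^2e^{zp_2}$. Thus $A_{\rm dir}$ tends to $\alpha_2^2/2\kappa$ times the amplitude for emitting the final graviton, as Weinberg's soft theorem requires \cite{W}.

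\subsection{Mass and angular momentum}

Contribution (a) survives the time average only for $\omega'=\omega$. The bilinear metric can then be taken time-independent. Write $g_{00}=-1-2\Phi$ and $g_{0i}=N_i$. The change of $L_0$ is $-M\Phi+\vec J\cdot\vec\varpi$, where $\vec\varpi$ is the angular velocity of the frame relative to parallel transport.

At first order the extrinsic curvature of the slices is $K_{ij}=\frac12\dot h_{ij}$. The Raychaudhuri equation reduces to $\nabla^2\Phi=K_{ij}K_{ij}$, so that
\begin{equation}
\Phi=-\frac{\omega^2\gamma^2}{2|\vec q\,|^2},\qquad |\vec q\,|^2=4\omega^2s^2 .
\end{equation}
The bilinear part of the momentum constraint is
\[
-\tfrac12\big(\nabla^2N_i-\partial_i\partial_jN_j\big)-\tfrac12\partial_j(h_{jk}\dot h_{ki})-\tfrac14\dot h_{jk}\partial_ih_{jk}=0 .
\]
Up to a longitudinal term, its solution is
\begin{equation}
\vec N=\frac{\omega}{|\vec q\,|^2}\Big[\gamma(\alpha_1\vec e_1-\alpha_2\vec e_2)-\tfrac12\gamma^2(\vec k_1-\vec k_2)\Big].
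\end{equation}
The shift contributes $\frac12\nabla\times\vec N$ to $\vec\varpi$. In addition, the frame $(1+h)^{-1/2}$ rotates with the generator $-\frac18[h,\dot h]$, whose bilinear part is the cross product with $\frac i4\omega\gamma\,\vec e_1\times\vec e_2$. Hence
\begin{equation}
A_M=\frac{GM\gamma^2}{s^2},\qquad A_J=4iG\,\vec J\cdot(\vec q\times\vec N)+2iG\omega\gamma\,\vec J\cdot(\vec e_1\times\vec e_2).
\label{MJ}
\end{equation}
The term $A_M$ gives Peters' formula \cite{P}. The first part of $A_J$ is the angular momentum term in equation (20) of \cite{G}. The sum of its two parts is
\begin{equation}
A_J=\begin{cases}-2G\omega c^3(\lambda J_z+iJ_y/s)&\lambda'=\lambda\\ -2G\omega\lambda s^3J_x&\lambda'=-\lambda,\end{cases}
\end{equation}
which is the known Kerr amplitude at linear order in the spin \cite{D,BGKV}.

\subsection{Complete amplitude through third order}

Let $\delta Z^\eta_L(\omega')e^{-i\omega't}$ be a Fourier component of the multipoles induced by wave 1. Contribution (c) is
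\begin{equation}
A_{\rm resp}=-4G\omega'^2\sum_{\ell\ge2}\frac{i^{\ell-2}}{\ell!}\,\delta Z^{-\lambda'}_{ijL-2}(\omega')\,e_{2i}e_{2j}\,k_2^{L-2}.
\label{resp}
\end{equation}
Let $H_{ab}(t)$ be the hessian of the newtonian potential energy on the unperturbed motion. Keeping the couplings of $I_{ij}$, $I_{ijk}$ and $J_{ij}$, the Euler--Lagrange equations of (\ref{action}) give
\begin{equation}
\begin{aligned}
\delta\ddot{\vec x}_a+\frac1{m_a}\sum_bH_{ab}\,\delta\vec x_b={}&-E\vec x_a-\tfrac12E_{\,\cdot\,jk}\,x_a^jx_a^k\\
&+2(B\vec x_a)\times\vec v_a+\tfrac23(\dot B\vec x_a)\times\vec x_a ,
\end{aligned}
\label{eom}
\end{equation}
where $E_{ij}=\frac12\omega^2e_{1i}e_{1j}e^{-i\omega t}$, $B_{ij}=-i\lambda E_{ij}$ and $E_{ijk}=ik_{1(i}E_{jk)}$. The first force produces displacements of order $D$ per unit strain. The other three produce displacements of order $vD$.

By (\ref{count}), the contributions have the following orders relative to $GM$.
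\begin{itemize}
\item Order $v^2$: $A_J$, the direct term of $I_{ij}$, and $\delta I_{ij}$ induced by $E_{ij}$. The kinetic and binding energies are included in $M$.
\item Order $v^3$: the direct terms of $J_{ij}$ and $I_{ijk}$; $\delta I_{ij}$ induced by the last three forces in (\ref{eom}); $\delta J_{ij}$ and $\delta I_{ijk}$ induced by $E_{ij}$.
\item Order $v^4$ or higher: all other multipoles, the post-newtonian corrections to the multipoles and to (\ref{eom}), and the curvature-squared couplings.
\end{itemize}
Diagrams beyond the Born approximation carry at least one further factor of order $GM\omega$. Through order $v^3$ they can therefore involve only the total mass. They turn $A_M$ into the amplitude $A_{\rm pt}$ of a structureless mass $M$, whose $O(G^2)$ term is given in \cite{BCES}. We arrive at
\begin{equation}
\boxed{\;A=(A_{\rm pt}+A_J)\,\delta_{\omega'\omega}+A_{\rm dir}+A_{\rm resp}+O(GMv^4).\;}
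\label{main}
\end{equation}
Here $A_{\rm dir}$ is given by (\ref{dir})--(\ref{oct}), and $A_{\rm resp}$ by (\ref{resp}) and (\ref{eom}), with the multipoles just listed. The estimate refers to the amplitude of each line $\omega'=\omega+\nu$. Post-newtonian shifts or splittings of the lines, of order $v^2\Omega$, are not resolved.

All the input of (\ref{main}), apart from $M$, comes from newtonian mechanics. Each term of (\ref{resp}) is regular in the angles. Together with the boundedness of $A_{\rm dir}$, this shows that every inelastic line of (\ref{main}) has a finite total cross-section.

\section{Rotating matter at low and high frequency}

Consider the elastic line through order $v^2$. For $\omega'=\omega$ and $\lambda'=\lambda$ one has $\alpha_1\vec e_1+\alpha_2\vec e_2=\gamma\vec q$ and $\alpha_1\alpha_2=\kappa\gamma$. For $\lambda'=-\lambda$ one has $\vec V=\omega\gamma\vec q$. In both cases the tensor $E_{12}=\frac12(Q_{12}^++Q_{12}^-)$ is
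\begin{equation}
E_{12,ij}=\omega^2\Big[\frac{\gamma^2}{4\kappa}q_iq_j-\frac\gamma2\,e_{1(i}e_{2j)}\Big].
\end{equation}
Since it is traceless, the averaged quadrupole may be replaced by $\bar I_{ij}=\langle\sum_am_ax_a^ix_a^j\rangle$, and
\begin{equation}
A=\frac{G\gamma^2}{s^2}\Big(M-\tfrac12\bar I\!:\!qq\Big)+A_J+2G\omega^2\gamma\,\bar I\!:\!e_1e_2-2G\omega^2\,\delta I(\omega)\!:\!e_2e_2 .
\label{el}
\end{equation}

Let first $\omega\ll\Omega$. The last term is $\omega^4$ times the quadrupole polarizability. If the polarizability grows more slowly than $\omega^{-3}$, the only term of (\ref{el}) linear in $\omega$ is $A_J$. The system then polarizes gravitons as a Kerr black hole does. The binary of Section~4 satisfies this condition, since its elastic polarizability has only a simple pole at $\omega=0$.

Let now $\Omega\ll\omega\ll1/D$. Put $\delta\vec x_a=\vec y_ae^{-i\omega t}$ and $P_{ij}=e_{1i}e_{1j}$. With its leading force, equation (\ref{eom}) becomes
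\[
-\omega^2y-2i\omega\dot y+\ddot y+m^{-1}Hy=-\tfrac12\omega^2Px ,
\]
where particle labels are suppressed. Away from resonances, the asymptotic solution in powers of $1/\omega$ is
\begin{equation}
2y=Px-\frac{2i}\omega P\dot x+\frac1{\omega^2}\big(m^{-1}HPx-3P\ddot x\big)+\dots
\end{equation}
It must be inserted in $A_{\rm resp}=-4G\omega^2\langle\sum_am_a(\vec e_2\cdot\vec x_a)(\vec e_2\cdot\vec y_a)\rangle$. With $\vec r=\vec x_a-\vec x_b$, define
\begin{equation}
T_{ij}=\Big\langle\sum_am_av_a^iv_a^j\Big\rangle,\qquad
W_{ijkl}=\Big\langle\sum_{a<b}\frac{Gm_am_b}{r^5}\,r_ir_jr_kr_l\Big\rangle .
\end{equation}
For bounded motion, $\langle\sum mx^iv^j\rangle=\frac12\varepsilon_{ijk}J_k$ and $\langle\sum mx^i\ddot x^j\rangle=-T_{ij}=-W_{ijkk}$. Each pair contributes $Gm_am_b(r^2\delta_{ij}-3r_ir_j)/r^5$ to the hessian in its relative coordinate. Writing $W_{12}=W_{ijkl}e_{1i}e_{1j}e_{2k}e_{2l}$, we obtain
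\begin{equation}
\begin{aligned}
A_{\rm resp}={}&-2G\omega^2\gamma\,\bar I\!:\!e_1e_2-2iG\omega\gamma\,\vec J\cdot(\vec e_1\times\vec e_2)\\
&-8G\gamma\,T\!:\!e_1e_2+6GW_{12}+O(GMv^2\Omega/\omega).
\end{aligned}
\end{equation}
The first term cancels the third term of (\ref{el}). The second cancels the second part of $A_J$ in (\ref{MJ}), whatever the masses and the orbits. What remains is
\begin{equation}
A\simeq\frac{G\gamma^2}{s^2}\Big(M-\tfrac12\bar I\!:\!qq\Big)+4iG\,\vec J\cdot(\vec q\times\vec N)-8G\gamma\,T\!:\!e_1e_2+6GW_{12}.
\label{high}
\end{equation}

The first term is the expansion of the form factor $\sum_am_ae^{i\vec q\cdot\vec x_a}$, and the second is Guadagnini's angular momentum term. That term is thus correct above the internal frequencies, where the response of the matter cancels the additional contribution found in \cite{BGKV}. It does not describe the limit $\omega\to0$.

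The last two terms of (\ref{high}) replace the velocity-squared terms in equation (18) of \cite{G}. Of those, only the contact diagram survives, as the term $-8G\gamma\,T\!:\!e_1e_2$. The terms enhanced by $1/\sin^2(\theta/2)$ are absent for a bound system, apart from the kinetic energy contained in $M$. The term $6GW_{12}$, of the same order, has no counterpart for free particles.

\section{Cross-sections for a circular binary}

Take a circular binary with reduced mass $\mu$, separation $d$ and orbital frequency $\Omega$. We work at order $v^2$. Let $\hat L$ be the orbital axis, and let $\vec b_\pm=(\hat x_0\pm i\hat y_0)/\sqrt2$, where $\hat x_0,\hat y_0,\hat L$ is a right-handed orthonormal basis. An orthonormal basis of STF tensors is
\[
Y^{\pm2}=b_\pm b_\pm,\qquad Y^{\pm1}=\frac{b_\pm\hat L+\hat Lb_\pm}{\sqrt2},\qquad Y^0=\frac{3\hat L\hat L-1}{\sqrt6}.
\]
The quadrupole is $I=\mu d^2\sum_jn_jY^je^{-ij\Omega t}$, with $n_{\pm2}=\frac12$, $n_0=-1/\sqrt6$, and all other $n_j$ zero.

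In the co-rotating basis $(\hat r,\hat\varphi,\hat L)$ one has $Y^m\hat r=e^{im\Omega t}v_m$, where
\[
v_{\pm2}=\tfrac12(1,\pm i,0),\qquad v_{\pm1}=(0,0,\tfrac12),\qquad v_0=(-1/\sqrt6,0,0).
\]
The component $E_mY^me^{-i\omega t}$ of the tidal field therefore drives the relative position with the acceleration $\vec a=-d\,E_mv_me^{-i\bar\omega t}$, where $\bar\omega=\omega-m\Omega$. The linearized Kepler equations are
\[
\ddot\delta_r-2\Omega\dot\delta_\varphi-3\Omega^2\delta_r=a_r,\qquad
\ddot\delta_\varphi+2\Omega\dot\delta_r=a_\varphi,\qquad
\ddot\delta_L+\Omega^2\delta_L=a_L .
\]
We solve them and project $\delta I=\mu d(\hat r\,\vec\delta+\vec\delta\,\hat r)$ on $Y^{m'}$. This component is $\mu d^2\chi_{m'm}(\bar\omega)E_m$ and has frequency $\omega+(m'-m)\Omega$, where
\begin{equation}
\chi_{m'm}(\bar\omega)=\frac{2}{\bar\omega^2(\bar\omega^2-\Omega^2)}\;v_{m'}^\dagger
\begin{pmatrix}\bar\omega^2&2i\Omega\bar\omega&0\\-2i\Omega\bar\omega&\bar\omega^2+3\Omega^2&0\\0&0&\bar\omega^2\end{pmatrix}v_m .
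\label{chi}
\end{equation}
The lines are thus $\omega'=\omega+j\Omega$ with $j=0,\pm2,\pm4$. For any orientation of the orbit their amplitudes are
\begin{equation}
\begin{gathered}
A_j=(A_M+A_J)\,\delta_{j0}-G\mu d^2\big[4n_j\,Y^j\!:\!E_{12}+\omega^2\omega'^2R_j\big],\\
R_j=\sum_m\chi_{m+j,m}(\omega-m\Omega)\,(Y^{m+j}\!:\!e_2e_2)\,(Y^{m*}\!:\!e_1e_1).
\end{gathered}
\label{Aj}
\end{equation}
They have the familiar resonances at $\omega=\Omega,2\Omega,3\Omega$ \cite{M,T}.

\subsection{Polarization of the elastic line}

Let $\hat n=\hat L$, so that only $m=2\lambda$ contributes to $R_0$. At small angles the helicity-preserving amplitude dominates. Up to corrections independent of $\lambda$, it is
\[
A_0=A_M\Big[1-\frac{s^2}M\big(2\lambda\omega J+\mu d^2\omega^4\chi_\lambda\big)\Big],\qquad \chi_\lambda=\chi_{2\lambda,2\lambda}(\omega-2\lambda\Omega),
\]
with $J=\mu d^2\Omega$. Put $x=\omega/\Omega$. Equation (\ref{chi}) gives $\chi_-(x)=\chi_+(-x)$ and
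\[
\Omega^2\chi_+=\frac1{4(x-3)}-\frac9{4(x-1)}+\frac2{x-2}-\frac3{2(x-2)^2}.
\]
The small-angle helicity asymmetry is therefore
\begin{equation}
\frac{d\sigma_+-d\sigma_-}{d\sigma_++d\sigma_-}\simeq-\frac{\omega J\theta^2}{M}\,F(x),
\end{equation}
\begin{equation}
F(x)=1+x^4\Big[\frac1{8(x^2-9)}-\frac9{8(x^2-1)}+\frac1{x^2-4}-\frac3{(x^2-4)^2}\Big].
\end{equation}
The value $F(0)=1$ is Dolan's result \cite{D}, and $F(\infty)=2$ is that of Barbieri and Guadagnini \cite{BG,G}.

\subsection{Inelastic lines}

We now average over the orientation of the orbit, sum over $\lambda'$ and integrate over $\hat n'$. Put $\nu=\omega'-\omega$ and $\Pi=\omega\omega'$. The average of $(e_1e_1)\otimes(e_1e_1)^*$ over directions is $\frac15$ of the identity on STF tensors. Hence $|R_j|^2$ integrates to $\frac{8\pi}{25}\sum_m\chi_{m+j,m}^2$.

For $j=\pm4$ there is no direct term. The only coefficient is $\chi_{\pm2,\mp2}=-3\Omega^2/[2\bar\omega^2(\bar\omega^2-\Omega^2)]$, so that
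\begin{equation}
\sigma_{\pm4}=\frac{18\pi}{25}\,G^2\mu^2d^4\,\frac{\omega^3\omega'^5\,\Omega^4}{\bar\omega^4(\bar\omega^2-\Omega^2)^2},\qquad\bar\omega=\omega\pm2\Omega .
\end{equation}

For $j=\pm2$ the three coefficients in $R_j$ are $-f/\sqrt6$, $-f'/\sqrt6$ and $1/(2\Pi)$, where
\begin{equation}
f=\frac{\omega-\nu}{\omega(\omega^2-\Omega^2)},\qquad f'=\frac{\omega'+\nu}{\omega'(\omega'^2-\Omega^2)} .
\end{equation}
As a bilinear form in $e_1e_1$ and $e_2e_2$, $R_j$ splits into parts of angular momentum $0,\dots,4$. After the average, only the part of angular momentum 2 interferes with the direct term. It has the form $\rho\,\gamma\,Y^j\!:\!e_1e_2$. In the basis used in (\ref{Aj}), $\gamma\,Y^j\!:\!e_1e_2$ has coefficients $-1/\sqrt6$, $-1/\sqrt6$, $\frac12$, with squared norm $\frac7{12}$. Orthogonal projection gives
\begin{equation}
\rho=\frac17\Big[\frac3\Pi+2(f+f')\Big].
\end{equation}
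It follows that
\begin{equation}
\sigma_{\pm2}=G^2\mu^2d^4\,\frac{\omega'}\omega\Big[\frac45C_1+\frac45\Pi^2\rho\,C_2+\frac{8\pi}{25}\Pi^4\Big(\frac{f^2+f'^2}6+\frac1{4\Pi^2}\Big)\Big],
\label{sig}
\end{equation}
where $C_1=\sum_{\lambda'}\int do\,E_{12}^*\!:\!E_{12}$ and $C_2=\sum_{\lambda'}\int do\,\gamma\,E_{12}^*\!:\!e_1e_2$.

Let $y=s^2$, so that $do=4\pi\,dy$. For $\lambda'=\lambda$, equation (\ref{Q12}) gives
\[
E_{12}^*\!:\!E_{12}=\frac{(1-y)^2}{16}\Big[\frac{\omega^8+\omega'^8}{\Pi^2}+2\Pi^2y^2\Big],\qquad
\gamma E_{12}^*\!:\!e_1e_2=-\frac{y(1-y)^2}4\,\frac{\omega^4+\omega'^4}\Pi .
\]
For $\lambda'=-\lambda$ one has $\vec e_1^{\,*}\cdot\vec e_2=c^2$, $\vec U^*\cdot\vec U=4\Pi^2y^2+2c^2\nu^4$ and
\[
(\vec U^*\cdot\vec e_1)(\vec U^*\cdot\vec e_2)=2c^2(\Pi^2y^2-2\Pi\nu^2y+c^2\nu^4).
\]
These give
\begin{align*}
E_{12}^*\!:\!E_{12}&=\frac{\Pi^2y^2(2+y^2)}8-\frac{\Pi\nu^2y^2(1-y)}2+\frac{\nu^4y(1-y)}4+\frac{\nu^8(1-y)^2}{16\Pi^2},\\
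\gamma E_{12}^*\!:\!e_1e_2&=-\frac y4\Big[\Pi y(2-y)-2\nu^2y(1-y)+\frac{\nu^4(1-y)^2}\Pi\Big].
\end{align*}
Integrating, and using $\omega^4+\omega'^4=\nu^4+4\Pi\nu^2+2\Pi^2$, we find
\begin{align*}
C_1&=\frac\pi{60}\Big[\frac{10\nu^8}{\Pi^2}+\frac{40\nu^6}\Pi+110\nu^4+70\Pi\nu^2+37\Pi^2\Big],\\
C_2&=-\frac\pi{12}\Big[7\Pi+2\nu^2+\frac{2\nu^4}\Pi\Big].
\end{align*}
The total cross-section of the lines $\nu=\pm2\Omega$ is therefore
\begin{equation}
\begin{aligned}
\sigma_{\pm2}=\frac{\pi G^2\mu^2d^4}{75}\,\frac{\omega'}\omega\Big\{&\frac{10\nu^8}{\Pi^2}+\frac{40\nu^6}\Pi+110\nu^4+70\Pi\nu^2+43\Pi^2\\
&+4\Pi^4(f^2+f'^2)\\
&-\frac57\big[3+2\Pi(f+f')\big]\big(7\Pi^2+2\Pi\nu^2+2\nu^4\big)\Big\}.
\end{aligned}
\label{tot}
\end{equation}

For $\omega\gg\Omega$ this tends to $\frac{16\pi}{75}G^2\mu^2d^4\omega^4$. The direct, interference and response terms of (\ref{sig}) contribute $37-35+14=16$. The limit can be checked independently. The oscillating part of the free-particle form factor gives $A=-G\mu d^2\omega^2\gamma^2\,Y^{\pm2}\!:\!\hat q\hat q$. Since $|Y^{\pm2}\!:\!\hat q\hat q|^2$ averages to $\frac2{15}$ and $\sum_{\lambda'}\int do\,\gamma^4=\frac{8\pi}5$, the same value results.

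For $\omega\ll\Omega$ one finds $\sigma_{+2}\simeq\frac{2\pi}{15}G^2\mu^2d^4(2\Omega)^7/\omega^3$. This growth is the soft pole of Section~2.3: the incident wave modulates the phase of the radiation that the binary already emits. The response term alone would vanish linearly in $\omega$. The radiation of the perturbed orbit is therefore not a good approximation to the scattered wave at low frequency.

\section{Conclusions}

The two-graviton amplitude linear in time-dependent multipoles of arbitrary order has been obtained in closed form, in equations (\ref{Q12}), (\ref{Gz}) and (\ref{dir}). Combined with the newtonian response, it gives the amplitude (\ref{main}) for a self-gravitating system through relative order $v^3$, for elastic and inelastic scattering. The angular momentum terms of dust and of a Kerr black hole are its limits on the two sides of the internal frequencies. For a circular binary, the transition between them and the total cross-sections of the shifted lines have been computed explicitly.

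The result does not cover the resonances, where damping and nonlinear effects must be retained. Nor does it give the complete amplitude for wavelengths comparable with the size of the system. At order $v^4$ the direct term is already contained in (\ref{dir}); the post-newtonian response and the curvature-squared couplings remain to be added.

\end{document}
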